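# Detecting the distance to martingales: optimal rates from one path to many

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ independent paths of $T$ pairs $(X_t,Y_t)$, with arbitrary dependence inside each path, and test whether $Y_t$ has conditional mean $X_t$. Alternatives are measured by their adapted Wasserstein distance to the martingale laws. For Hölder drifts of order $s\le1$ we determine the smallest detectable distance, up to logarithmic factors, for all $N$, $T$ and every dimension. The answer has four regimes, running from Ingster's testing rate to the slower estimation rate. On a single path, testing is as hard as estimating the drift, at every order of smoothness. The same formula gives the optimal rate for stationary mixing sequences in terms of the mixing time. With no regularity assumption, it gives the optimal rate for the smoothed projection distance in terms of the bandwidth.

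**Keywords.** Martingale projection, adapted Wasserstein distance, minimax testing, dependent data.

## 1. Introduction

Suppose that we observe $N$ independent paths, each consisting of $T$ pairs $(X_t,Y_t)$ in $\mathbb R^d\times\mathbb R^d$. The vector $X_t$ may be a price, a forecast or a state variable. It is known before $Y_t$ is drawn, and it may depend on the past of its path in any way. We call the law of a path a *martingale law* if $Y_t$ has conditional mean $X_t$ at every time. This paper is about the following question.

> **How far from the martingale laws must the data be before some test can notice?**

Blanchet, Wiesel, Zhang and Zhang [3] proposed to measure this distance in the adapted Wasserstein metric. They computed it for a single pair and found the limit law of a smoothed empirical version at fixed bandwidth. This gave a consistent test for independent or mixing pairs. They left open the efficiency of the test and the role of the bandwidth. They also noted that their sampling scheme differs from that of the time series literature, where one sees a single long path.

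Two modelling choices are needed to make the question precise. The first concerns regularity, since no test has uniform power against all laws at a given adapted distance. We therefore either assume that the drift of $Y_t-X_t$ is a Hölder function of $X_t$, or smooth the distance as in [3].

The second concerns dependence. We assume nothing inside a path. Independent pairs are then the case $T=1$, and a single time series is the case $N=1$.

We answer three questions.

- What is the smallest detectable distance, as a function of $N$ and $T$?
- Does one test attain it, with its nominal level in finite samples and without knowing the smoothness?
- How does the answer depend on the mixing time of a stationary sequence, and on the bandwidth?

Let $n=NT$, and let $M=\varepsilon^{-d/s}$ be the number of cells needed to resolve an $s$-Hölder drift at accuracy $\varepsilon$. Up to logarithms, detection is possible exactly when

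$$
n\varepsilon^2\gtrsim \Phi(M,N):=\max\Big\{\sqrt M,\ \min\Big\{M^{2/3},\frac M{\sqrt N}\Big\},\ \frac MN\Big\}.\tag{1}
$$

The classical theory requires only $n\varepsilon^2\gtrsim\sqrt M$, whereas estimating the drift requires $n\varepsilon^2\gtrsim M$. Formula (1) shows that this advantage of testing depends on having many independent paths, and vanishes when $N=1$.

The reason is that a path can keep moving to a point where the posterior mean of the drift is zero. It then looks exactly like a martingale, although its true drift is not small. Only a second, independent path visiting the same place exposes it.

We close with the related literature. Consistent martingale tests for time series appear in [5, 8, 15], and recent limit theory for smoothed adapted distances in [18]. These works do not determine minimax separation rates. For independent data with a regular design, the rate $n^{-2s/(4s+d)}$ is due to Ingster [12]; see [10] for regression and [14] for the calibration of forecasts.

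With an arbitrary design, the case $T=1$ of our result is essentially the two-sample closeness problem solved in [4]. We borrow from that literature the use of heavy decoy cells [1, 4, 7] and of data-dependent weights [7]. Single-trajectory tests for finite symmetric Markov chains were studied in [6]. To our knowledge, the rates for general $T$ and the equality of the testing and estimation rates on one path are new.

Placing a price at a posterior mean is familiar from market microstructure [9]. Feedback from past residuals also drives a recent lower bound for online calibration [13].

### 1.1. Outline

Section 2 states the results and describes the test. Section 3 lists what remains open, and Section 4 gives two applications. All proofs are in Appendix A.

### 1.2. Notation

We write $|\cdot|$ for the Euclidean norm and $\|S\|_1=\sum_j|S_j|$ for a family of vectors $S_j$. Throughout, $n=NT$ and $L=\log(2n)$. Constants $c,C>0$ may change between occurrences. They depend only on $d$, $s$ and the prescribed error probabilities. We write $C^s$ for the Hölder space of maps $[0,1]^d\to\mathbb R^d$, with $s=1$ meaning Lipschitz.

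## 2. Main contributions

### 2.1. The martingale projection distance of a path

A path is $\omega=(X_t,Y_t)_{t\le T}$. We assume that $X_t\in[0,1]^d$ and that $Z_t:=Y_t-X_t$ satisfies $|Z_t|\le1$. Let $\mathcal F_{t-1}=\sigma(X_1,Y_1,\dots,Y_{t-1},X_t)$.

Let $\mathcal M$ be the set of path laws with $\mathbb E[Z_t\mid\mathcal F_{t-1}]=0$ for all $t$. Let $\mathcal D_s$ be the set of laws with

$$
\mathbb E[Z_t\mid\mathcal F_{t-1}]=g(X_t)\quad\text{for all }t,\qquad \|g\|_{C^s}\le1 .\tag{2}
$$

Given $N$ independent paths with law $P\in\mathcal D_s$, put

$$
\widehat\Delta=\frac1n\sum_{i\le N}\sum_{t\le T}|g(X^i_t)|,\qquad \Delta(P)=\mathbb E\widehat\Delta .
$$

For the law $P_0$ of one pair, [3, Theorem 1] identifies the adapted distance to the martingale couplings as $\mathrm{MPD}(P_0,1)=\mathbb E\big|\mathbb E[Y-X\mid X]\big|$. Thus $\widehat\Delta$ is the MPD of the empirical measure in which each $Y_t^i$ is replaced by its conditional law.

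The quantity $\Delta(P)$ is the corresponding distance for whole paths. Let $\mathcal{AW}_1$ be the infimum of $\mathbb E\sum_t(|X_t-X_t'|+|Y_t-Y_t'|)$ over bicausal couplings of two processes $(X_1,Y_1,\dots,X_T,Y_T)$.

**Proposition 1.** *For $P\in\mathcal D_s$, the $\mathcal{AW}_1$-distance from $P$ to the set of all martingale laws equals $T\Delta(P)$.*

### 2.2. Optimal separation rates

A test $\psi$ takes the value $1$ when it rejects, and may be randomized. Let $\widehat\varepsilon_*$ be the infimum of all $\varepsilon$ for which some test satisfies

$$
\sup_{P\in\mathcal M}\mathbb P(\psi=1)+\sup_{P\in\mathcal D_s}\mathbb P\big(\psi=0,\ \widehat\Delta\ge\varepsilon\big)\le\frac12 .
$$

Define $\varepsilon_*$ in the same way, with the condition $\Delta(P)\ge\varepsilon$ in place of $\widehat\Delta\ge\varepsilon$.

Let $r=r(n,N)\in(0,1]$ be the unique solution of

$$
nr^2=\Phi(r^{-d/s},N).
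$$

With $M=r^{-d/s}$, the four regimes are as follows.

| Number of paths | $\Phi(M,N)$ | $r$ |
|---|---|---|
| $N\ge M$ | $M^{1/2}$ | $n^{-2s/(4s+d)}$ |
| $M^{2/3}\le N\le M$ | $MN^{-1/2}$ | $(n\sqrt N)^{-s/(2s+d)}$ |
| $M^{1/3}\le N\le M^{2/3}$ | $M^{2/3}$ | $n^{-3s/(6s+2d)}$ |
| $N\le M^{1/3}$ | $M/N$ | $(nN)^{-s/(2s+d)}$ |

#### 2.2.1. Independent paths

**Theorem 1.** *Let $d\ge1$ and $0<s\le1$. For all $N,T\ge1$,*

$$
c\,r\le\widehat\varepsilon_*\le C\,rL^{5/2},\qquad
c\Big(r+\frac1N\Big)\le\varepsilon_*\le C\Big(rL^{5/2}+\frac1N\Big).
$$

*Both upper bounds are attained by one test that does not depend on $s$. The two error probabilities may be prescribed arbitrarily, at the cost of changing $C$.*

The term $1/N$ reflects only that the drift may be confined to paths too rare to be sampled. The lower bounds hold already for time-inhomogeneous Markov chains.

#### 2.2.2. A single path

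Let $\xi$ be uniform on $[0,\sigma]^d$, with density $f_\xi$. The smoothed distance of [3] is the MPD of $(X+\xi,Y+\xi)$, with $\xi$ independent of $(X,Y)$. It equals

$$
\mathrm{MPD}^{*\xi}(P_0,1)=\int\big|\mathbb E[(Y-X)f_\xi(x-X)]\big|\,dx .\tag{3}
$$

**Theorem 2.** *Let $N=1$ and $s>0$, so that $r=T^{-s/(2s+d)}$.*

1. *There is a prior on $\mathcal D_s$ under which the marginal law of the path is exactly a martingale law, while $\widehat\Delta\ge cr$ with probability at least $0.9$. In particular, $\widehat\varepsilon_*\ge cr$.*
2. *If $s\le1$, then $\widehat\varepsilon_*\le Cr$. This is attained by thresholding $\mathrm{MPD}^{*\xi}(P_n,1)$, where $P_n$ is the empirical measure of the pairs and $\sigma=T^{-1/(2s+d)}$.*
3. *If $s>1$, then $\widehat\varepsilon_*\le CrL^{1/2}$.*

Here $r$ is the classical rate for estimating $g$ [17]. Part 2 shows that the statistic of [3], with this kernel and bandwidth, is minimax optimal on a single path. No mixing assumption is needed.

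#### 2.2.3. Stationary mixing sequences

**Theorem 3.** *Let $0<s\le1$ and let $1\le\tau\le n$ be an integer. We observe $n$ consecutive terms of a stationary sequence satisfying (2), whose $\beta$-mixing coefficients obey $\beta(k)\le e^{-k/\tau}$. Let $P_0$ be the law of one pair. Over this class, the minimax separation $\varepsilon_*^{\rm mix}$ for testing $g=0$ against $\mathrm{MPD}(P_0,1)\ge\varepsilon$ satisfies*

$$
c\Big(r\big(n,\tfrac n\tau\big)+\frac\tau n\Big)\le\varepsilon_*^{\rm mix}\le C\Big(r\big(n,\tfrac n\tau\big)+\frac\tau n\Big)L^3 .
$$

#### 2.2.4. The role of the bandwidth

We now drop (2) and allow every path law $P$. Let $\overline P=\frac1T\sum_t\mathrm{Law}(X_t,Y_t)$.

**Theorem 4.** *Let $0<\sigma\le1$ and $\rho=\sqrt{\Phi(\sigma^{-d},N)/n}$. The minimax separation $\varepsilon_*^\sigma$ for testing $P\in\mathcal M$ against $\mathrm{MPD}^{*\xi}(\overline P,1)\ge\varepsilon$ satisfies*

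$$
c\min\Big\{1,\ \rho+\frac1N\Big\}\le\varepsilon_*^\sigma\le C\Big(\rho L^{5/2}+\frac1N\Big).
$$

Smoothing can only decrease the MPD. Letting $\sigma\to0$ therefore confirms that, without regularity, no test has uniform power against the unsmoothed distance.

### 2.3. The test

Fix a partition of $[0,1]^d$ into $M$ cells and a level $\alpha\in(0,1)$. Set $\lambda^2=4\log(7nM/\alpha)$.

Let $w\le T$ be a power of two. Number the visits of a path $\omega$ to cell $j$ in order of time, and let $S^w_j(\omega)$ be the sum of $Z_t$ over the visits numbered $w,\dots,2w-1$. We say that $\omega$ *reaches* $j$ if it visits $j$ at least $w$ times. A path reaches at most $T/w$ cells.

For each $w$, carry out the following steps.

- **Step 1.** Reject if $|S^w_j(\omega)|>\lambda\sqrt w$ for some observed path $\omega$ and some cell $j$.
- **Step 2.** If $N\ge3$, form groups $0,1,2$ of $m=\lfloor N/3\rfloor$ paths each. Let $c_j^0$ be the number of paths in group $0$ that reach $j$. Put
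$$
K=1+\frac{mT}{wM},\qquad H(\omega,\omega')=\sum_j\frac{\langle S^w_j(\omega),S^w_j(\omega')\rangle}{K+c_j^0}.
$$
- **Step 3.** If $N\ge3$, write $\omega_i$ and $\omega'_i$ for the paths in groups $1$ and $2$. Reject if
$$
\max_{u,v\le m}\Big|\sum_{i\le u}\sum_{i'\le v}H(\omega_i,\omega'_{i'})\Big|>\Gamma:=\lambda^3\sqrt{2wmT/K}.
$$

Let $G$ be the set of paths that pass Step 1 for all $w$. Let $S_j=\sum_wS_j^w$, the sum of $Z_t$ over all visits to cell $j$.

**Proposition 2.** *Under every law in $\mathcal M$, the test rejects with probability at most $\alpha$. If under some path law $P$ it accepts with probability at least $\delta$, then*

$$
P(G^c)\le\frac CN,\qquad \frac1T\big\|\mathbb E[S\mathbf 1_G]\big\|_1\le C\lambda^5\sqrt{\frac{\Phi(M,N)}n},
$$

*where $C$ depends only on $\delta$.*

The test in Theorem 1 runs this procedure at level $\alpha/n^2$ on each regular grid with at most $n^2$ cells, and rejects if any run rejects.

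## 3. Directions for future research

Except in Theorem 2(2), our upper and lower bounds differ by powers of $\log n$, and we do not know which of these are necessary.

For $s>1$ and general $N$, the lower bounds of Theorem 1 remain valid, but we have no matching test. We have also not treated unbounded increments or polynomial mixing rates.

Finally, our least favourable laws do not satisfy $X_{t+1}=Y_t$. The upper bounds cover that submodel, but its optimal rate may be smaller.

## 4. Applications

### 4.1. Checking a generative model

Suppose that a simulator can be run for $n$ steps in total, and that we wish to certify the martingale property of its output. Theorem 1 tells us how often to restart it. For $d=s=1$, the optimal bound on $\widehat\Delta$ is, up to logarithms,

$$
r=\begin{cases}
(nN)^{-1/3},& N\le n^{1/8},\\
n^{-3/8},& n^{1/8}\le N\le n^{1/4},\\
(n\sqrt N)^{-1/3},& n^{1/4}\le N\le n^{2/5},\\
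n^{-2/5},& N\ge n^{2/5}.
\end{cases}
$$

About $n^{2/5}$ restarts are thus necessary and sufficient to match independent sampling. Increasing the number of restarts from $n^{1/8}$ to $n^{1/4}$ gains nothing in the worst case.

### 4.2. Testing a Markov kernel

Let $(U_t)$ be a Markov chain in $[0,1]^d$ with kernel $K_0$, and let $K_1$ be a candidate kernel. Following [3], take an $\mathbb R^d$-valued function $v$ with $|v|\le1/2$ and put

$$
X_t=U_t,\qquad Y_t=U_t+v(U_{t+1})-K_1v(U_t).
$$

The drift is $g=K_0v-K_1v$. Our test has its nominal level when $K_0=K_1$, and the power given by Theorem 1 when $\|g\|_{C^s}\le1$. Neither statement requires stationarity or ergodicity.

## Appendix A. Technical development and proofs

We use the following properties of $\Phi$, valid for $M,N\ge1$. It is nondecreasing in $M$ and nonincreasing in $N$, and $\sqrt M\le\Phi\le M$. Multiplying $M$ by $a\ge1$, or dividing $N$ by $a$, multiplies $\Phi$ by at most $a$. Hence dividing $n$ or $N$ by $a$ multiplies $r$ by at most $\sqrt a$.

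### A.1. The projection distance revisited

*Proof of Proposition 1.* Take a bicausal coupling of $P$ with a martingale law. Given both pasts up to $(X_t,X_t')$, each of $Y_t$ and $Y_t'$ has the same conditional law as given its own past. So $Z_t-Z_t'$ has conditional mean $g(X_t)$, and

$$
\mathbb E\big[|X_t-X_t'|+|Y_t-Y_t'|\big]\ge\mathbb E|Z_t-Z_t'|\ge\mathbb E|g(X_t)|.
$$

Equality holds for $X_t'=X_t$ and $Y_t'=Y_t-g(X_t)$. This map and its inverse are adapted, so the coupling it defines is bicausal. ∎

### A.2. The test revisited

The first lemma is a form of Pinelis's inequality [16].

**Lemma 1.** *Let $D_t$ be $\mathbb R^d$-valued martingale differences with $|D_t|\le b_t$, where $b_t$ is predictable. For $Q,\lambda>0$,*

$$
\mathbb P\Big(\exists t:\ \Big|\sum_{i\le t}D_i\Big|>\lambda\sqrt Q,\ \sum_{i\le t}b_i^2\le Q\Big)\le2e^{-\lambda^2/2}.
$$

*Proof.* Let $D$ be centred with $|D|\le b$. The function $y\mapsto\cosh(a\sqrt y)$ is increasing and convex, and $|x+D|^2\le|x|^2+b^2+2\langle x,D\rangle$. Therefore $\mathbb E\cosh(a|x+D|)\le\cosh(a|x|)\cosh(ab)$. It follows that

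$$
\cosh\Big(a\Big|\sum_{i\le t}D_i\Big|\Big)\exp\Big(-\frac{a^2}2\sum_{i\le t}b_i^2\Big)
$$

is a supermartingale. Take $a=\lambda/\sqrt Q$ and apply the maximal inequality. ∎

Under the alternative we have no useful variance bound for the double sum in Step 3, because the dependence inside a path is arbitrary. The next lemma shows that none is needed. Its tail estimate is the restarting argument of Hoffmann-Jørgensen [11].

**Lemma 2.** *Let $H$ be a symmetric measurable kernel with $|H|\le B$ on $G\times G$. Let $\omega_1,\dots,\omega_m,\omega_1',\dots,\omega_m'$ be independent with law $P$. Let $E$ be the event that they all lie in $G$ and that*

$$
\max_{u,v\le m}\Big|\sum_{i\le u}\sum_{i'\le v}H(\omega_i,\omega'_{i'})\Big|\le\Gamma .
$$

*If $\mathbb P(E)\ge\delta$, there is a set $A\subset G$ with $P(A)>0$ and $P(A^c)\le C/m$ such that $Q=P(\cdot\mid A)$ satisfies*

$$
m^2\Big|\iint H\,dQ\,dQ\Big|\le C(\Gamma+B)\log(2m).
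$$

*Here $C$ depends only on $\delta$.*

*Proof.* Let $\eta_1,\dots,\eta_m$ be bounded i.i.d. variables whose partial sums all lie in $[-a,a]$ with probability at least $p$. Then

$$
pm\,|\mathbb E\eta_1|\le a+\mathbb E\max_i|\eta_i| .\tag{4}
$$

Indeed, the first exit time from $[-a,a]$, capped at $m$, has mean at least $pm$, and (4) follows from Wald's identity.

Since $P(G)^{2m}\ge\delta$, we have $P(G^c)\le C/m$. Replacing $P$ by $P(\cdot\mid G)$ does not decrease the probability of $E$. We may therefore assume that $|H|\le B$ everywhere.

Define

$$
R(x)=\max_{u\le m}\Big|\sum_{i\le u}H(\omega_i,x)\Big|,\qquad A=\big\{x:\ \mathbb P(R(x)\le2\Gamma)\ge\delta/4\big\}.
$$

On $E$ we have $R(\omega'_v)\le2\Gamma$ for every $v$. So, given a second sample with a point outside $A$, the event $E$ has conditional probability at most $\delta/4$. The same holds for the first sample, by symmetry.

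Hence, with probability at least $\delta/2$, the event $E$ occurs and all $2m$ points lie in $A$. This gives $P(A)^{2m}\ge\delta/2$, so $P(A^c)\le C/m$. It also shows that $E$ has probability at least $\delta/2$ when the points are sampled from $Q$.

Fix $x\in A$. Restart the random walk $\sum_{i\le u}H(\omega_i,x)$ each time it has moved by more than $2\Gamma$. The strong Markov property gives

$$
\mathbb P\big(R(x)>j(2\Gamma+B)\big)\le(1-\delta/4)^j,\qquad j\ge1 .
$$

Since $Q^{\otimes m}\le(2/\delta)P^{\otimes m}$, the same bound holds under $Q$ up to the factor $2/\delta$.

From now on all points are sampled from $Q$. Put $\varphi(x)=\int H(y,x)\,Q(dy)$. The tail bound implies

$$
\sup_{x\in A}|\varphi(x)|\le\frac{C(\Gamma+B)}m,\qquad \mathbb E\max_{v\le m}R(\omega_v')\le C(\Gamma+B)\log(2m).\tag{5}
$$

With probability at least $\delta/4$, the first sample gives $E$ conditional probability at least $\delta/4$. By Markov's inequality, with probability at least $\delta/8$ it also satisfies

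$$
\mathbb E\Big[\max_vR(\omega'_v)\,\Big|\,\omega_1,\dots,\omega_m\Big]\le C(\Gamma+B)\log(2m).
$$

Fix such a first sample. For each $u$, apply (4) to $\eta_v=\sum_{i\le u}H(\omega_i,\omega_v')$. This yields

$$
\max_{u\le m}\Big|\sum_{i\le u}\varphi(\omega_i)\Big|\le\frac{C(\Gamma+B)\log(2m)}m .
$$

The last inequality thus holds with probability at least $\delta/8$. Applying (4) to $\eta_i=\varphi(\omega_i)$, together with (5), completes the proof. ∎

*Proof of Proposition 2.* **Level.** Let $P\in\mathcal M$ and fix $w$. Whether time $t$ contributes to $S_j^w$ is $\mathcal F_{t-1}$-measurable. By Lemma 1, Step 1 rejects with probability at most $2NMe^{-\lambda^2/2}$.

Let $c_j^1$ be the number of paths in group $1$ that reach $j$. The counts $c_j^0$ and $c_j^1$ are independent binomial variables with the same law. Since $e^{1/3}-1\le1-e^{-1}$, we have $\mathbb E\exp(c_j^1/3-c_j^0)\le1$. Outside an event of probability $Me^{-\lambda^2/2}$, it follows that for all $j$,

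$$
c_j^1\le3c_j^0+\tfrac32\lambda^2\le2\lambda^2(K+c_j^0).
$$

Next apply Lemma 1 with $Q=w,2w,\dots,mw$. Outside an event of probability $2NMe^{-\lambda^2/2}$,

$$
\Big|\sum_{i\le u}S_j^w(\omega_i)\Big|^2\le\lambda^2wc_j^1\qquad\text{for all }j\text{ and }u .
$$

When both bounds hold, the vectors $V_j=(K+c_j^0)^{-1}\sum_{i\le u}S_j^w(\omega_i)$ satisfy $|V_j|^2\le2\lambda^4w/K$.

Condition on groups $0$ and $1$. For fixed $u$, the double sum in Step 3 is then the value of a martingale with at most $mT$ increments, each bounded by $\max_j|V_j|$. By Lemma 1, it exceeds $\Gamma$ in absolute value for some $v$ with probability at most $2e^{-\lambda^2/2}$. Summing over $u$ and $w$, the total rejection probability is at most $7nMe^{-\lambda^2/2}\le\alpha$.

**Power.** Acceptance requires all $N$ paths to lie in $G$. So $P(G)^N\ge\delta$ and $P(G^c)\le C/N$. On $G$ we have

$$
\|S^w\|_1\le\lambda\sqrt w\,\min\{T/w,M\}\le\lambda\sqrt{MT}.\tag{6}
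$$

Note also that

$$
\sqrt{MT}/N\le T\sqrt{\Phi/n},\tag{7}
$$

because $\Phi\ge M/N$. There are at most $\lambda^2$ values of $w$. For $N\le2$ the claim therefore follows from (6) and (7).

Let $N\ge3$ and fix $w$. Fix a realization of group $0$ for which the conditional probability of acceptance is at least $\delta$. On $G\times G$ we have $|H|\le B:=\lambda^2T/K$. Take $A$ and $Q$ from Lemma 2. Then

$$
\iint H\,dQ\,dQ=\sum_j\frac{|\mathbb E_QS_j^w|^2}{K+c_j^0}\ge\frac{\|\mathbb E_QS^w\|_1^2}{2KM},
$$

by Cauchy–Schwarz and the bound $\sum_jc_j^0\le mT/w\le KM$.

Moreover, $K(\Gamma+B)\le C\lambda^3\big(\sqrt{wn}+n/\sqrt M+T\big)$. Lemma 2 now gives

$$
\frac n{T^2}\|\mathbb E_QS^w\|_1^2\le C\lambda^5\Big(M\sqrt{\frac wn}+\sqrt M+\frac MN\Big).
$$

By (6), the left side is also at most $\lambda^2n/w$. We have $M\sqrt{w/n}\le M/\sqrt N$ and $\min\{M\sqrt{w/n},\,n/w\}\le M^{2/3}$. The left side is therefore at most $C\lambda^5\Phi$.

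Finally, by (6) and (7),

$$
\|\mathbb E[S^w\mathbf 1_G]\|_1\le\|\mathbb E_QS^w\|_1+P(A^c)\,\lambda\sqrt{MT}\le C\lambda^{5/2}T\sqrt{\Phi/n}.
$$

Summing over $w$ completes the proof. ∎

### A.3. Drifts that cannot be seen

Divide $[0,1]^d$ into $M=k^d$ cubes with centres $x_j$. Let $\chi$ be a smooth function supported in $(-\frac12,\frac12)^d$ and equal to $1$ on the segment $[-\frac14,\frac14]e_1$. For $0<\mu\le\frac14$ and $\theta\in\{-1,0,1\}^M$, define

$$
g_\theta(x)=\mu\sum_j|\theta_j|\,\big(\theta_j-4k\langle x-x_j,e_1\rangle\big)\,\chi\big(k(x-x_j)\big)\,e_1 .
$$

The terms have disjoint supports, so $\|g_\theta\|_{C^s}\le C_1\mu k^s$ for every $s>0$, with $C_1=C_1(d,s)$.

A *sojourn* of length $\ell$ in cell $j$ starts from $u_0=0$. For $t=1,\dots,\ell$ it produces

$$
X=x_j+\frac{u_{t-1}}{4k}e_1,\qquad Z=\zeta_te_1,\qquad u_t=u_{t-1}+\mu\zeta_t(1-u_{t-1}^2).
$$

Here $\zeta_t\in\{-1,1\}$ has conditional mean $\mu|\theta_j|(\theta_j-u_{t-1})$. The numbers $u_t$ stay in $[-1,1]$, and the drift at each step is $g_\theta(X)$.

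For $\theta=\pm1$ we have the identity

$$
(1+\theta u_{t-1})\big(1+\mu\zeta_t(\theta-u_{t-1})\big)=1+\theta u_t .
$$

The likelihood ratio of a sojourn, relative to fair signs, therefore telescopes to

$$
1+\theta_ju_\ell .\tag{8}
$$

This formula also holds for $\theta_j=0$. In particular, a sojourn with a uniformly random sign $\theta_j$ has exactly the same law as one without drift. Under that law, $(u_t)$ is a martingale with $\mathbb Eu_t^2\le\mu^2t$.

**Proposition 3.** *There is an absolute constant $c_0>0$ with the following property. If $n\mu^2\le c_0\Phi(M,N)$, there are a prior $\pi_0$ on $\mathcal M$ and a prior $\pi_1$ on path laws with drifts $g_\theta$ such that:*

1. *the two marginal laws of the sample are within total variation distance $1/8$, and are equal if $N=1$;*
2. *under $\pi_1$, we have $\widehat\Delta\ge\mu(1-D)$ for a random variable $D\ge0$ with $\mathbb ED\le1/50$.*

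*Proof.* Let

$$
\ell=\min\{T,\ 1+\lfloor10^{-4}\mu^{-2}\rfloor\},\qquad J=\lceil T/\ell\rceil\le2T/\ell .
$$

Each path consists of $J$ sojourns of length $\ell$ and is cut off at time $T$. Under $\pi_0$ we take $\theta=0$. Under $\pi_1$ some cells may be *decoys*, with $\theta_j=0$, and the others receive independent uniform signs.

Outside the decoys, $|g_\theta(X)|\ge\mu(1-|u_{t-1}|)$. Let $D$ be the average, over all $n$ steps, of $|u_{t-1}|$ plus the indicator of being in a decoy. Since $\mathbb E|u_{t-1}|\le1/100$, statement 2 holds as soon as each sojourn lies in a decoy with probability at most $1/100$.

We use one of two rules for choosing the cells.

**Rule I: groups.** We use this rule if $N=1$, or if $\ell<T$ and $n\mu^2\le c_0M/N$. There are no decoys.

If $\ell<T$, then $J\le2\cdot10^4\,T\mu^2$, so $4N^2J\le M$ when $c_0$ is small. Choose $4N^2$ disjoint groups of $J$ cells. In the remaining case $N=1$ and $\ell=T$, choose a single group with one cell. Each path picks a group uniformly at random and visits its cells in order.

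If the paths pick distinct groups, no cell hosts two sojourns. By (8), the sample then has the same conditional law under both priors. The probability that two paths pick the same group is at most $1/8$, and it is zero when $N=1$.

**Rule II: independent cells.** We use this rule in all other cases. Let $\nu=NJ$ and $\Lambda=100\nu/M$.

If $\Lambda\le1$, make each cell a decoy independently with probability $\eta=\Lambda/100$. Otherwise put $\eta=0$. Give the decoys intensity $1$ and the other cells intensity $\Lambda$. The intensities have the same law under $\pi_0$ and $\pi_1$.

Each sojourn picks its cell independently, with probability proportional to the intensity. The total intensity is at least $M\Lambda=100\nu$. So a sojourn lies in a decoy with probability at most $\eta/\Lambda\le1/100$.

Consider instead the experiment in which each cell hosts a Poisson number of sojourns, with its intensity as mean. By Chebyshev's inequality, it contains fewer than $\nu$ sojourns with probability at most $1/98$. Otherwise $\nu$ of them, taken in random order, reproduce our sample. It therefore suffices to make the total variation distance between the two Poisson experiments at most $1/10$.

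In those experiments the cells are independent. Let $p_\Lambda$ denote the Poisson weights and put $\kappa=\mathbb Eu_\ell^2\le\min\{1,\mu^2\ell\}$. The $i$ sojourns in a signed cell, with terminal values $u^{(1)},\dots,u^{(i)}$, have likelihood ratio

$$
\mathcal L_i=\frac12\prod_{a\le i}(1+u^{(a)})+\frac12\prod_{a\le i}(1-u^{(a)}).
$$

Under fair signs,

$$
\mathbb E(\mathcal L_i-1)^2=\sum_{b\ge1}\binom i{2b}\kappa^{2b}.
$$

The $\chi^2$-divergence for one cell is

$$
\chi^2=\sum_{i\ge2}\frac{\big((1-\eta)p_\Lambda(i)\big)^2}{\eta p_1(i)+(1-\eta)p_\Lambda(i)}\;\mathbb E(\mathcal L_i-1)^2 .
$$

Note that $\nu\kappa\le2n\mu^2$, so $\Lambda\kappa\le200c_0\le1$. Bounding the fraction by $p_\Lambda(i)$ gives $\chi^2\le\cosh(\Lambda\kappa)-1\le\Lambda^2\kappa^2$.

If $\Lambda\le1$, we may instead bound the denominator from below by $\eta p_1(i)$. This gives

$$
\chi^2\le\frac{e\kappa^2}\eta\sum_{i\ge2}\frac{(2\Lambda^2)^i}{i!}\le C\Lambda^3\kappa^2 .
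$$

Together, the two bounds yield

$$
M\chi^2\le C\,\frac{(n\mu^2)^2}M\,\min\Big\{1,\frac n{\ell M}\Big\},\tag{9}
$$

with an absolute constant $C$.

If $\ell=T$, then $n/\ell=N$ and $\Phi\le\max\{\sqrt M,M/\sqrt N\}$, so (9) is at most $Cc_0^2$.

If $\ell<T$, then $n/\ell\le10^4n\mu^2$. Since Rule I does not apply and $\Phi\le\max\{M^{2/3},M/N\}$, we also have $n\mu^2\le c_0M^{2/3}$. So (9) is at most $Cc_0^3$.

The full $\chi^2$-divergence is at most $e^{M\chi^2}-1$, which is as small as required when $c_0$ is small. ∎

Under either rule, the next state depends only on the time, the current pair and fresh randomness. These laws are therefore Markov.

By Markov's inequality, each of the events $\{\widehat\Delta<\mu/2\}$ and $\{\Delta(P)<\mu/2\}$ has probability at most $1/25$ under $\pi_1$. At separation $\mu/2$, the two errors of any test thus sum to at least

$$
1-\tfrac18-\tfrac1{25}.\tag{10}
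$$

The term $1/N$ comes from a simpler example. With probability $1/(8N)$, let a path have $X_t\equiv e_1$ and $Z_t\equiv e_1/2$. Otherwise let $X_t\equiv Z_t\equiv0$. This law lies in $\mathcal D_s$, with $g(x)=\langle x,e_1\rangle e_1/2$ for $s\le1$, and

$$
\Delta(P)=\mathrm{MPD}^{*\xi}(\overline P,1)=\frac1{16N}.\tag{11}
$$

Its sample is within total variation distance $1/8$ of the sample from the zero path.

### A.4. The separation rates revisited

For a law with drift $g$ and a given partition, let $n_j$ be the number of visits of a path to cell $j$. Write $S=F+W$, where $F_j$ is the sum of $g(X_t)$ over these visits and $W_j$ is a martingale sum.

If $s\le1$, the cells have diameter at most $h$, and $x_j$ is a point of cell $j$, then

$$
|F_j-n_jg(x_j)|\le n_jh^s,\qquad \Big|\sum_t|g(X_t)|-\sum_jn_j|g(x_j)|\Big|\le Th^s .\tag{12}
$$

*Proof of Theorem 1.* **Lower bounds.** Take $\mu=cr$ and $k=\lfloor(C_1\mu)^{-1/s}\rfloor$. For small $c$ we have $k\ge r^{-1/s}$ and $\|g_\theta\|_{C^s}\le1$. Moreover,

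$$
n\mu^2=c^2\Phi(r^{-d/s},N)\le c_0\Phi(k^d,N).
$$

The bounds follow from (10) and (11).

**Upper bounds.** The test has level $\alpha$ by Proposition 2. Consider the grid with $k=\lfloor r^{-1/s}\rfloor$ cells per side. Then $\Phi(M,N)\le nr^2$ and $h^s\le Cr$. Also $\sqrt M\le\Phi\le n$, so this grid is among those used, and $\lambda^2\le CL$.

Let $P\in\mathcal D_s$. If the acceptance probability is less than $\delta$, there is nothing to prove. Otherwise Proposition 2 applies.

By Lemma 1, with probability at least $1-1/n$ we have $|W_j|\le2\lambda\sqrt{n_j}$ for all $j$, and then $\|W\|_1\le2\lambda\sqrt{MT}$. Always $\|W\|_1\le2T$. Since $\mathbb EW=0$, inequality (7) gives

$$
\|\mathbb E[W\mathbf 1_G]\|_1=\|\mathbb E[W\mathbf 1_{G^c}]\|_1\le\frac{C\lambda\sqrt{MT}}N+\frac{2T}n\le C\lambda Tr .
$$

Hence $\|\mathbb E[F\mathbf 1_G]\|_1\le C\lambda^5Tr$. By (12),

$$
\mathbb E\Big[\mathbf 1_G\,\frac1T\sum_t|g(X_t)|\Big]\le\frac1T\|\mathbb E[F\mathbf 1_G]\|_1+2h^s\le CrL^{5/2}.\tag{13}
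$$

When the test accepts, every path lies in $G$. So (13) and Markov's inequality give

$$
\mathbb P(\psi=0,\ \widehat\Delta\ge\varepsilon)\le CrL^{5/2}/\varepsilon .
$$

Also $|g|\le1$, so (13) gives $\Delta(P)\le CrL^{5/2}+P(G^c)\le C(rL^{5/2}+1/N)$. ∎

Before the next proofs, note that (3) can be written as an average over grids. For $y\in[0,\sigma)^d$, let $\mathcal C_y$ be the partition of $[0,1]^d$ induced by the grid $y+\sigma\mathbb Z^d$. It has at most $(3/\sigma)^d$ cells, and

$$
\mathrm{MPD}^{*\xi}(P_0,1)=\sigma^{-d}\int_{[0,\sigma)^d}\sum_{I\in\mathcal C_y}\big|\mathbb E[(Y-X)\mathbf 1_{\{X\in I\}}]\big|\,dy .\tag{14}
$$

*Proof of Theorem 2.* Part 1 is Proposition 3 with $N=1$ and the choice of $\mu$ and $k$ made above, which is valid for every $s>0$.

For part 2, we have $\mathbb E|W_j|^2\le\mathbb En_j$, so $\mathbb E\|W\|_1\le\sqrt{MT}$ on each grid. By (12) and (14),

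$$
\mathbb E\big|\mathrm{MPD}^{*\xi}(P_n,1)-\widehat\Delta\big|\le\sqrt{(3/\sigma)^d/T}+2(\sigma\sqrt d)^s\le Cr .
$$

Under the null hypothesis $\widehat\Delta=0$, so the claim follows from Markov's inequality.

For part 3, use the grid with $k=\lceil T^{1/(2s+d)}\rceil$ cells per side. By Taylor's theorem, there is a set of at most $(2T)^C$ polynomials, bounded by $C$ on $[0,1]^d$, with the following property. On each cell, each coordinate $g_i$ of each admissible $g$ is uniformly within $\eta=Ck^{-s}$ of one of them.

Fix a cell $j$. In the following, sums run over the visits to $j$, and $\|p\|^2=\sum p(X_t)^2$. Apply Lemma 1 with $Q=1,4,16,\dots$. If $\lambda^2$ is a large multiple of $L$, then with probability at least $0.9$,

$$
\Big|\sum p(X_t)\big(Z_{t,i}-g_i(X_t)\big)\Big|\le\lambda(1+\|p\|)\qquad\text{for all }j,i,p .\tag{15}
$$

Reject if $|\sum p(X_t)Z_{t,i}|>\lambda(1+\|p\|)$ for some $j,i,p$. This test has level $0.1$.

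Suppose that it accepts and that (15) holds. The polynomial approximating $g_i$ on cell $j$ then satisfies

$$
\|p\|^2\le2\lambda(1+\|p\|)+\eta\sqrt{n_j}\,\|p\| .
$$

Hence $\sum|g_i(X_t)|\le C(\lambda\sqrt{n_j}+\eta n_j)$. Summing over $i$ and $j$ gives $\widehat\Delta\le C(\lambda\sqrt{M/T}+\eta)\le CrL^{1/2}$. ∎

*Proof of Theorem 3.* **Upper bound.** Let $T=\lceil\tau\log(20n)\rceil$. If $n<2T$, the bound is trivial. Otherwise extract $N=\lfloor n/(2T)\rfloor$ blocks of length $T$, separated by gaps of length $T$.

By Berbee's coupling lemma [2], their joint law is within total variation distance $N\beta(T)\le1/20$ of that of independent copies. Each block has a law in $\mathcal D_s$, with $\Delta(P)=\mathrm{MPD}(P_0,1)$, and this law lies in $\mathcal M$ under the null hypothesis.

Apply Theorem 1 with both error probabilities equal to $1/10$. The bound follows because $r(NT,N)\le C\sqrt L\,r(n,n/\tau)$ and $1/N\le CL\tau/n$.

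**Lower bound.** Take the laws of Section A.3 for $N=\lceil20n/\tau\rceil$ paths of length $\tau$. Run independent paths one after another. At each step, with probability $1-e^{-1/\tau}$ and independently of everything else, abandon the current path and start a new one.

Start the position within the path from its stationary law, which gives position $t\le\tau$ a weight proportional to $e^{-t/\tau}$. The resulting sequence is stationary and has the same drift. It forgets its past at each abandonment, so $\beta(k)\le e^{-k/\tau}$. It also satisfies $\mathrm{MPD}(P_0,1)\ge\Delta(P)/e$.

The expected number of abandonments in $n$ steps is at most $n/\tau$. Hence at most $N$ paths are used, with probability at least $17/18$. The bound (10) therefore decreases by at most $1/18$ and remains above $1/2$. The same holds for the example (11). Finally, $r(N\tau,N)\ge c\,r(n,n/\tau)$. ∎

*Proof of Theorem 4.* **Upper bound.** We may assume that $\rho\le1$, so that $\sigma^{-d}\le n^2$. Draw $N$ independent uniform shifts $y$, and run the test of Section 2.3 at level $\alpha/N$ on each $\mathcal C_y$.

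Let $f(y)=\|\mathbb ES\|_1/T\in[0,1]$, computed on $\mathcal C_y$. Under the alternative, (14) shows that $f$ has average at least $\varepsilon$. So $f(y)\ge\varepsilon/2$ with probability at least $\varepsilon/2$. If $\varepsilon\ge C/N$, one of the $N$ shifts has this property with probability at least $0.9$.

If the test on that grid accepted with probability at least $\delta$, Proposition 2 would give

$$
\frac\varepsilon2\le\frac1T\|\mathbb E[S\mathbf 1_G]\|_1+P(G^c)\le C\Big(\rho L^{5/2}+\frac1N\Big).
$$

Taking $\alpha=\delta=1/10$ proves the upper bound.

**Lower bound.** Use Proposition 3 with $k=\max\{1,\lfloor1/(3\sigma)\rfloor\}$ and $\mu=c\min\{1,\rho\}$. The sojourns in each cell stay on one segment, and a cube of side $\sigma$ meets at most one of these segments.

On the segment in cell $j$, the drift is a nonnegative multiple of $\theta_je_1$. There is therefore no cancellation in (3), and $\mathrm{MPD}^{*\xi}(\overline P,1)=\Delta(P)$. The claim follows from (10) and (11). ∎
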